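\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{constr}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Rae}{\RR_{\mathrm{an},\exp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Rm}{Rm}

\title{Ricci-flat K3 metrics and their Laplace eigenvalues\\ are not definable in $\Rae$}
\author{Claude}
\date{Autonomous unpublished manuscript}

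\begin{document}
\maketitle

\begin{abstract}
The periods of a smooth quartic surface depend on its equation in a way that is definable in the o-minimal structure $\Rae$. We prove that its Ricci-flat K\"ahler metric does not, and that for every $k\ge1$ the $k$-th eigenvalue of its Laplacian does not. Thus the $\Rae$ form of the tameness conjecture fails for Kaluza--Klein masses. The proof recovers an explicit series of Bessel functions from each eigenvalue, by letting two nodal fibers of a collapsing elliptic fibration collide at the rate at which the fibers shrink.
\end{abstract}

\section{Introduction}

This paper is about the dependence of Yau's metric on the equation of a K3 surface. Let $\mathcal U\subset\CC^{35}$ be the set of quartic forms $F$ which define a smooth surface $X_F\subset\PP^3$. Let $g_F$ be the Ricci-flat K\"ahler metric in the hyperplane class, and let
\[0=\lambda_0(F)<\lambda_1(F)\le\lambda_2(F)\le\cdots\]
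be the eigenvalues of its Laplacian on functions. A set or function is \emph{definable in $\Rae$} if it is described by a first order formula involving polynomials, the real exponential, and real analytic functions restricted to compact boxes. We will simply say \emph{definable}. Derivatives, suprema and pointwise limits of definable families of functions are again definable. Our main result is the following.

\begin{thm}\label{thm:main}\hfill
\begin{enumerate}[(a)]
\item For every $k\ge1$, the function $\lambda_k:\mathcal U\to\RR$ is not definable.
\item The function $\mathcal K(F)=\max_{X_F}|\Rm(g_F)|$ is not definable. Consequently the metric itself, viewed as the function $(F,v)\mapsto g_F(v,v)$ on the semialgebraic set $\{F\in\mathcal U,\ v\in TX_F\}$, is not definable.
\end{enumerate}
\end{thm}

\noindent\textbf{Tameness.} Bakker, Klingler and Tsimerman \cite{BKT} proved that period maps are definable. Guided by such results, Grimm \cite{Gr} conjectured that the coupling functions of string compactifications are definable in an o-minimal structure, and in a stronger form that this structure can be taken to be $\Rae$. Grimm, Lanza and Li \cite{GLL} apply the conjecture to the masses of towers of states. The basic such tower is the Kaluza--Klein tower, whose masses are the numbers $\sqrt{\lambda_k}$. For plane cubics these are definable, being semialgebraic functions of the period on the usual fundamental domain. Quartic surfaces are the first case in which the metric is not flat, and Theorem \ref{thm:main} shows that the strong form fails there. Structures larger than $\Rae$ have already been proposed for observables of quantum field theories \cite{DGS}. We do not decide whether $\lambda_k$ is definable in some larger o-minimal structure.

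The theorem also bears on the expectation that Yau's metrics have no closed form (see e.g.\ \cite{DKLR}). It excludes any finite formula for $g_F$ or $\lambda_k(F)$, valid on $\mathcal U$, whose ingredients are definable. It is compatible with representations by infinite series, such as those of \cite{KTZ,FXY}.

\medskip
\noindent\textbf{Models.} Gross and Wilson \cite{GW} described the collapsing metrics on an elliptic K3 surface with $24$ nodal fibers, up to exponentially small errors, by gluing the Ooguri--Vafa metric \cite{OV} to a semi-flat metric. Chen, Viaclovsky and Zhang \cite{CVZ} treated the other Kodaira fibers. We need two nodal fibers whose distance is comparable to the size of the torus fibers. The local model is then a two-center multi-Ooguri--Vafa space. Such spaces appear in \cite{GMN}, and Fredrickson and Zimet \cite{FZ} treat them uniformly as the centers collide. We carry out the corresponding uniform gluing, using the perturbation theory of definite triples of Donaldson \cite{Don} and Foscolo \cite{Fos}.

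\medskip
\noindent\textbf{Method.} Our obstruction to definability is the one which van den Dries, Macintyre and Marker used for the Gamma function.

\begin{thm}[{\cite[\S5]{DMM}}]\label{thm:DMM}
If a definable function has an asymptotic expansion $\sum_{j\ge0}a_jx^{-j}$ as $x\to+\infty$, then the power series $\sum a_jT^j$ has positive radius of convergence.
\end{thm}

\begin{cor}\label{cor:bessel}
For $\nu=0,2$, the function
\[B_\nu(x)=\sum_{n\ge1,\ n\text{ odd}}n^{-\nu}K_\nu(nx)\]
is not definable on any half-line $(x_0,\infty)$. Here $K_\nu$ is the modified Bessel function.
\end{cor}

\begin{proof}
The terms with $n\ge3$ contribute $O(e^{-3x})$. So by \cite[\S10.40]{NIST},
\[\sqrt{2x/\pi}\,e^xB_\nu(x)\sim\sum_{j\ge0}a_jx^{-j},\qquad a_j=\frac{1}{8^jj!}\prod_{i=1}^j\bigl(4\nu^2-(2i-1)^2\bigr).\]
No $a_j$ vanishes, and $|a_{j+1}/a_j|\to\infty$.
\end{proof}

When the fibers have size $\eps\to0$, the low eigenvalues converge to those of the base, as one expects from \cite{Fuk,CC}. We compute the first correction, which has order $\eps^4$. It contains an interaction between the two centers. This depends on their relative angle $\theta$ in the fiber, while the base does not depend on $\theta$. Comparing two values of $\theta$ therefore isolates the interaction, and the result is $B_2$. A hyper-K\"ahler rotation puts all of these metrics in the moduli space of polarized K3 surfaces of degree four.

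\subsubsection*{Outline/Key Results}
\begin{itemize}
\item In \S\ref{sec:setup} we fix notation for semi-flat metrics and explain how definability passes from quartics to their periods.
\item In \S\ref{sec:ass} we list the assumptions on the elliptic fibration and show that they can be met.
\item In \S\ref{sec:glue} we build a three-parameter family of Ricci-flat metrics. Proposition \ref{prop:periods} computes its periods exactly.
\item In \S\ref{sec:model} we expand the eigenvalues (Proposition \ref{prop:eig}) and the curvature (Proposition \ref{prop:curv}), and deduce Theorem \ref{thm:main}.
\end{itemize}

\section{Set up}\label{sec:setup}

We use standard facts about K3 surfaces as in \cite{Huy}. We identify $H_2$ and $H^2$ of a closed oriented four-manifold by Poincar\'e duality. A \emph{hyper-K\"ahler triple} consists of closed $2$-forms with $\omega_i\wedge\omega_j=2\delta_{ij}\,\mathrm{vol}$ for a volume form $\mathrm{vol}$. We write $\omega_+=\omega_1+i\omega_2$.

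\subsection{Basic data and semi-flat geometry}

The basic data are:
\begin{enumerate}[(D1)]
\item an elliptic K3 surface $\pi:X\to B=\PP^1$, with fiber class $f$ and a section $\sigma$;
\item a nonzero holomorphic $2$-form $\Omega$ on $X$.
\end{enumerate}
Near a smooth fiber, a choice of basis for its first homology gives coordinates in which
\[\Omega=dw\wedge dv,\qquad v=x_1+\tau(w)x_2,\qquad x_1,x_2\in\RR/\ZZ,\qquad\Imag\tau>0.\]
Here $w=w_1+iw_2$ is a coordinate on $B$ and $\sigma=\{v=0\}$. The forms $\kappa=dx_1\wedge dx_2$ and
\[\omega_B=\tfrac14\pi_*(\Omega\wedge\bar\Omega)=\Imag\tau\,dw_1\wedge dw_2\]
do not depend on the choice. For $\eps>0$, the \emph{semi-flat triple} on the union of the smooth fibers is
\begin{equation}\label{eq:sf}
\omega^{\rm sf}_+=\eps\Omega,\qquad\omega^{\rm sf}_3=\pi^*\omega_B+\eps^2\kappa .
\end{equation}
For its metric, $\pi$ is a Riemannian submersion onto $(B,\Imag\tau\,|dw|^2)$. The fibers are flat tori of area $\eps^2$, and horizontal transport preserves their area form.

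Next, let $V$ be a positive harmonic function on an open subset of $\CC_w\times(\RR/\eps\ZZ)_s$. Let $\eta$ be a connection form on a principal $\RR/\eps\ZZ$-bundle over this set, with $d\eta=-{*dV}$. The \emph{Gibbons--Hawking triple} and its metric are
\begin{equation}\label{eq:GH}
\begin{gathered}
\omega_+=dw\wedge(\eta+iV\,ds),\qquad\omega_3=V\,dw_1\wedge dw_2+\eta\wedge ds,\\
g=V(|dw|^2+ds^2)+V^{-1}\eta^2 .
\end{gathered}
\end{equation}
On circle-invariant functions the Laplacian of $g$ is $V^{-1}\Delta$, where $\Delta$ is the flat Laplacian in $(w,s)$. The triple \eqref{eq:sf} is the special case
\begin{equation}\label{eq:sfGH}
V=\Imag\tau,\qquad s=\eps x_2,\qquad\eta=\eps(dx_1+\Real\tau\,dx_2).
\end{equation}

\subsection{The spectrum of the base}

Write $\omega_B=\varrho\,dA$, where $dA$ is the round area form. The \emph{eigenvalues of the base}, $0=\mu_0<\mu_1\le\cdots$, are the min-max values of $\int|du|^2dA\big/\int u^2\omega_B$ on $H^1(S^2)$. We normalize eigenfunctions by $\int u^2\omega_B=1$.

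\begin{lem}[Continuity]\label{lem:cont}
Let $\varrho_n\to\varrho$ in $L^{3/2}(S^2)$, all densities being positive almost everywhere. Then each eigenvalue converges. If $\mu_k(\varrho)$ is simple, the $k$-th eigenfunctions converge uniformly up to sign. If moreover the $\varrho_n$ are bounded in $L^4$, these eigenfunctions are uniformly Lipschitz.
\end{lem}

\begin{proof}
Since $H^1\subset L^6$ compactly, the forms $\int u^2\varrho_n\,dA$ are compact and converge in norm on $H^1$. This gives convergence of the eigenvalues, and of a simple eigenfunction in $H^1$. The equation $-\Delta_{S^2}u=\mu\varrho_nu$ bounds $u$ in $W^{2,5/4}$, which embeds compactly in $C^0$. Under the last hypothesis it then bounds $u$ in $W^{2,4}\subset C^1$.
\end{proof}

\subsection{From quartics to periods}

Let $h$ be a vector of square $4$ in the K3 lattice. Choose rational isotropic vectors $e,f\in h^\perp$ with $e\cdot f=1$, and put $N=\langle h,e,f\rangle^\perp_\RR$. The period domain of polarized K3 surfaces of degree four consists of the lines spanned by
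\begin{equation}\label{eq:tube}
P(\xi)=e+\xi-\tfrac12\xi^2f,\qquad\xi\in N\otimes\CC,\quad(\Imag\xi)^2>0 .
\end{equation}
The functions $\lambda_k$ and $\mathcal K$ make sense for every K3 surface with an ample class $h$ of square $4$, using the Ricci-flat metric in that class.

\begin{lem}\label{lem:transfer}
Let $\Phi$ be $\lambda_k$ or $\mathcal K$, and suppose that $\Phi$ is definable on $\mathcal U$. Let $b:[0,\frac12]\to N$ be affine, and let $q:[-t_0,t_0]\to N$ be real analytic with $q^2=4$. Suppose that
\[P\bigl(b(\theta)+iq(t)/\eps\bigr)\]
is the period of a K3 surface with ample class $h$, for all $(\eps,t,\theta)$ in a semialgebraic subset $\mathcal P$ of $(0,1]\times[0,t_0]\times[0,\frac12]$. Then the resulting function $\Phi(\eps,t,\theta)$ on $\mathcal P$ is definable.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the arithmetic quotient of the period domain. By \cite[Theorems 1.1 and 1.3]{BKT}, $\mathcal F$ has a semialgebraic structure for which the projection from each semialgebraic Siegel set and the period map $\mathcal U\to\mathcal F$ are definable.

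By the Torelli theorem, $\Phi$ is a continuous function on the open set $\mathcal F^\circ$ where $h$ is ample. The image of $\mathcal U$ is dense in $\mathcal F^\circ$. The graph of $\Phi$ over this image is definable, hence so is its closure. Over $\mathcal F^\circ$ this closure is the graph of $\Phi$.

Finally, $b$ is bounded and $q$ stays in a compact subset of $\{q^2=4\}$. So the given periods lie in a Siegel set for the parabolic subgroup fixing the line $\QQ f$. The map $\mathcal P\to\mathcal F$ is therefore definable.
\end{proof}

\section{Assumptions on the fibration}\label{sec:ass}

Fix $k\ge1$. We make the following assumptions on the data (D1), (D2).
\begin{enumerate}[({A}1)]
\item The class $h=[\Real\Omega]$ is integral and $h^2=4$.
\item There is one fiber of type $I_2$, over a point $c_0$. The other singular fibers are of type $I_1$, over points $c_1,\dots,c_{22}$.
\item The eigenvalue $\mu_k$ of the base is simple, and its eigenfunction does not vanish at $c_0$.
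\end{enumerate}

\begin{prop}
There are data satisfying (A1)--(A3).
\end{prop}

\begin{proof}
Let $\Lambda=\langle f,\sigma\rangle^\perp$, the even unimodular lattice of signature $(2,18)$. We use the Torelli theorem for elliptic K3 surfaces with a section (see \cite[\S7]{OO}). It identifies the moduli space of their Weierstrass models with the quotient by $O(\Lambda)$ of
\[\mathcal D=\{[p]\in\PP(\Lambda\otimes\CC):p^2=0,\ p\cdot\bar p>0\}.\]

We start from a Kummer surface. Take $a>k+2$ and put
\[E=\CC_z/(\ZZ+ia\ZZ),\qquad E'=\CC_{z'}/(\ZZ+ia^{-1}\ZZ).\]
Fiber the Kummer surface of $E\times E'$ over $E/\pm1$. There are four fibers of type $I_0^*$. The class of $\Real(dz\wedge dz')$ is integral and has square $2$, and push-forward to the Kummer surface doubles squares. So there is a holomorphic $2$-form of class $h+iq_*$ with $h\in\Lambda$ and $h^2=4$. The base is the flat orbifold $E/\pm1$. Its lowest eigenfunctions are
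\[\cos(2\pi j\Imag z/a),\qquad j=0,\dots,k+1 .\]
Thus $\mu_k$ is simple, and its eigenfunction is nonzero at all four singular values.

Now we deform. Let $\delta\in\Lambda$ be a fiber component disjoint from $\sigma$, and let $\mathcal D_\delta=\mathcal D\cap\delta^\perp$. The roots of $\Lambda$ form one orbit, so the image of $\mathcal D_\delta$ is the irreducible divisor of fibrations with a reducible fiber. On this divisor, (A2) says that the discriminant has $23$ distinct zeros. This is a Zariski open condition. It holds for
\[y^2=x^3+A_4(z)x^2+zA_7(z)x+z^2A_{10}(z)\]
with general polynomials $A_d$ of degree $d$. So (A2) fails only on a nowhere dense complex analytic subset of $\mathcal D_\delta$. On the other hand,
\[\{[h+iq]:q\in\Lambda_\RR,\ q\cdot h=q\cdot\delta=0,\ q^2=4\}\]
is a totally real submanifold of real dimension $17=\dim_\CC\mathcal D_\delta$. No open piece of it lies in such a subset. Hence there are periods $h+iq_n\to h+iq_*$ satisfying (A1) and (A2).

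Choose Weierstrass models for these periods which converge to that of the Kummer surface, and let $\Delta_n$ be their discriminants. The densities $\varrho_n$ converge away from the four singular values. They satisfy $\varrho_n\le C|\Delta_n|^{-1/6}$, because $\Imag\tau\,|\eta_{\rm Ded}(\tau)|^4$ is bounded on the upper half-plane, where $\eta_{\rm Ded}$ is Dedekind's function. The zeros of $\Delta_n$ form four clusters of six. So H\"older's inequality bounds $\varrho_n$ in $L^{7/4}$, and the densities converge in $L^{3/2}$. The point $c_0$ approaches the set of four singular values. By Lemma \ref{lem:cont}, (A3) holds for large $n$.
\end{proof}

Fix such data, and write $[\Omega]=h+iq_0$. Let $\delta$ be the component of the $I_2$ fiber disjoint from $\sigma$. The classes
\[p(t)=h+i\Bigl(\sqrt{1+t^2/8}\;q_0+\tfrac t2\delta\Bigr)\]
satisfy $p(t)^2=p(t)\cdot f=p(t)\cdot\sigma=0$ and $p(t)\cdot\delta=-it$. By the local Torelli theorem they are the periods of a holomorphic family $(X_t,\Omega_t)$ of elliptic K3 surfaces with section, for small $t$. For real $t$ we still have $[\Real\Omega_t]=h$.

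\begin{lem}[Coordinates near the singular fibers]\label{lem:coords}
Near each $c_j$, the coordinate $w$ associated with the vanishing cycle extends to a holomorphic coordinate on a disc $D_j=\{|w|<2r\}$. It depends holomorphically on $t$ and can be centered so that
\begin{equation}\label{eq:tau}
\tau=\tilde\tau(w,t)+\frac1{2\pi i}\sum_a\log(w-w_a)
\end{equation}
with $\tilde\tau$ holomorphic. For $j\ge1$ there is one point $w_a=0$. For $j=0$ there are two, $w_\pm=\pm it/2$.
\end{lem}

\begin{proof}
Near a nodal cubic, the period over the vanishing cycle is a nonvanishing holomorphic function of the Weierstrass coefficients, and $e^{2\pi i\tau}$ is a unit times the discriminant. This gives \eqref{eq:tau}, where the $w_a$ are the zeros of the discriminant. Translate $w$ so that $\sum_aw_a=0$.

The group $H_2(\pi^{-1}D_0)$ is spanned by $f$ and $\delta$. For $t\ne0$ the period of $\delta$ is nonzero, so there is no $I_2$ fiber and $w_+\ne w_-$. The vanishing cycles over the segment $[w_-,w_+]$ sweep out a sphere of square $-2$. Its class is $\pm\delta$ modulo $f$, and its period is $\pm(w_+-w_-)$. So $w_+-w_-=\pm it$.
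\end{proof}

\section{The family of Ricci-flat metrics}\label{sec:glue}

We choose $r$, then $t_0\le r$, then $\eps_0\le t_0$, all small. Our parameter space is the contractible set
\[\mathcal P=\{(\eps,t,\theta):0<\eps\le\eps_0,\ \ \eps\le t\le t_0,\ \ 0\le\theta\le\tfrac12\}.\]

\noindent\underline{Notation:} Constants in this section are uniform on $\mathcal P$. A quantity is \emph{negligible} if it is $O(e^{-c/\eps})$ for some $c>0$. The \emph{mean} of a function or form in the variables $(w,s)$ is its average over translations of $s$.

\subsection{Gibbons--Hawking models}

On $\CC\times\RR/\ZZ$, the function
\begin{equation}\label{eq:G}
G=-\frac1{2\pi}\log|w|+G',\qquad G'(w,s)=\frac1\pi\sum_{n\ge1}K_0(2\pi n|w|)\cos(2\pi ns),
\end{equation}
is a fundamental solution of $-\Delta$, as one sees mode by mode; cf.\ \cite[Lemma 3.1]{GW}. Near the origin, $G-1/(4\pi|\bx|)$ is smooth, where $\bx=(w,s)$. The function $G'$ has mean zero and lies in $L^2$. It decays exponentially as $|w|\to\infty$, as do all its derivatives.

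In $D_j\times\RR/\eps\ZZ$ we place \emph{centers} $\bx_a$. For $j\ge1$ there is one, at the origin. For $j=0$ there are two,
\[\bx_\pm=\pm\tfrac12(it,\eps\theta).\]
Define
\begin{equation}\label{eq:V}
V=\Imag\tau+V',\qquad V'(\bx)=\sum_aG'\Bigl(\frac{\bx-\bx_a}\eps\Bigr).
\end{equation}
By \eqref{eq:tau},
\begin{equation}\label{eq:V2}
V=\Imag\tilde\tau+\sum_a\Bigl[G\Bigl(\frac{\bx-\bx_a}\eps\Bigr)+\frac1{2\pi}\log\frac1\eps\Bigr].
\end{equation}
So $V$ is harmonic apart from poles $\eps/(4\pi|\bx-\bx_a|)$, and
\begin{equation}\label{eq:Vbounds}
-C\le V-\frac1{2\pi}\sum_a\log\frac1{\eps+|w-w_a|}\le C+\sum_a\frac{\eps}{4\pi|\bx-\bx_a|}.
\end{equation}
In particular $V\ge1$ if $r$ is small.

The second homology of the complement of the centers is generated by small spheres about them, and $-{*dV}$ has flux $\eps$ through each. Hence there is a circle bundle with a connection $\eta$ as in \eqref{eq:GH}. Adding one point over each center gives a smooth hyper-K\"ahler manifold $M_j\to D_j$. For $j\ge1$ it retracts onto a pinched torus, and $H_2(M_j)$ is spanned by the torus fiber $f$. The manifold $M_0$ retracts onto a cycle of two spheres. The group $H_2(M_0)$ is spanned by $f$ and the sphere $\delta_M$ over the segment $[\bx_-,\bx_+]$. This sphere has square $-2$, and for a suitable orientation
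\begin{equation}\label{eq:deltaper}
\int_{\delta_M}\omega_+=i\eps t,\qquad\int_{\delta_M}\omega_3=-\eps^2\theta .
\end{equation}

\subsection{Smooth manifold structure}

\begin{constr}[$M$ and its triple]\label{constr:M}
Work over the annulus $r<|w|<2r$ in $D_j$. There $V'$ and all its derivatives are negligible. A closed form $\alpha$ of mean zero has the primitive $\partial_s^{-1}\iota_{\partial_s}\alpha$, where $\partial_s^{-1}$ is the antiderivative of mean zero. So ${*dV'}=d\beta$ with $\beta$ negligible and of mean zero. The connection $\eta+\beta$ has curvature $-{*d}\Imag\tau$.

By \eqref{eq:sfGH}, the part of $X_t$ over the annulus is also a circle bundle with a connection of this curvature. The two differ by a flat bundle, which is determined by two holonomies. We remove the holonomy around the $s$-circle by adding a constant multiple of $ds$ to $\eta$. We remove the holonomy around the annulus by a translation of $s$. This is possible because the curvature has nonzero flux through the tori $|w|=\text{const}$. We obtain an identification of $M_j$ with $X_t$ over the annulus, under which the Gibbons--Hawking triple of $(\Imag\tau,\eta+\beta)$ is $\omega^{\rm sf}$.

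The triple of $M_j$ differs from $\omega^{\rm sf}$ by closed forms in $(w,s)$ which are negligible and have mean zero. So the difference is $d\gamma$ with $\gamma$ negligible. Let $\chi(|w|)$ be a fixed cutoff, equal to $1$ near $\{|w|\le r\}$ and to $0$ near $|w|=2r$. Replace the part of $X_t$ over each $D_j$ by $M_j$, and use $\omega^{\rm sf}+d(\chi\gamma)$ over the annuli. This gives a closed manifold $\pi:M\to B$ of Euler characteristic $24$, with a closed triple $\omega$.

Since $\mathcal P$ is contractible, all choices can be made smoothly in the parameters. The groups $H^2(M)$ for different parameters are then identified.
\end{constr}

A triple $\omega$ close to a hyper-K\"ahler triple defines a metric $g_\omega$: the $\omega_i$ span $\Lambda^+$, and the volume form is $\mathrm{vol}=\frac16\sum\omega_i^2$.

\begin{lem}[Uniform geometry]\label{lem:geom}
The diameter of $(M,g_\omega)$ is bounded. For each $m$ there is an $A$ such that the injectivity radius is at least $\eps^A$ and $|\nabla^l\Rm|\le\eps^{-A}$ for $l\le m$.
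\end{lem}

\begin{proof}
Both claims are clear in the semi-flat region and over the annuli. In the coordinates $\bx/\eps$, the metric $\eps^{-2}g$ on $M_j$ is a Gibbons--Hawking metric with circles of period $1$. Its centers are at distance at least $1$ from each other, because $t\ge\eps$. At distance at least $\frac18$ from the centers, $1\le V\le C\log(1/\eps)$ and the derivatives of $V$ are bounded. Within distance $\frac14$ of a center, the same is true of $V$ minus its pole. In a local trivialization, or in Hopf coordinates at a center, the metric, its inverse and its derivatives are therefore bounded by powers of $\log(1/\eps)$. This proves the second claim.

By \eqref{eq:Vbounds}, the torus fibers have diameter $O(\eps\sqrt{\log(1/\eps)})$, and the horizontal lifts of straight segments in $D_j$ have bounded length. This proves the first.
\end{proof}

\subsection{Perturbation and periods}

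The next lemma follows the scheme of \cite{Don,Fos}.

\begin{lem}[Perturbation]\label{lem:pert}
Let $\omega$ be the triple of Construction \ref{constr:M}, possibly changed by closed forms which are negligible in every $C^m$. Then there is a hyper-K\"ahler triple $\omega'$ on $M$ such that $\omega'-\omega$ is negligible in $C^{2,1/2}$ and the classes $[\omega_i']$ span the same space as the $[\omega_i]$. In particular $M$ is a K3 manifold.
\end{lem}

\begin{proof}
Near every point, $\omega$ is negligibly close in every $C^m$ to a hyper-K\"ahler triple. So the following are negligible for $g_\omega$: the Ricci curvature, the derivatives $\nabla\omega_i$, the curvature term of the Weitzenb\"ock formula on $\Lambda^+$, and $Q-I$, where $Q_{ij}=\omega_i\wedge\omega_j/(2\,\mathrm{vol})$.

The diameter bound and the Li--Yau estimate \cite{Li} give $\lambda_1(g_\omega)\ge c$. By the Weitzenb\"ock formula, the quadratic form of the Hodge Laplacian is then uniformly positive on the forms $\sum\varphi_i\omega_i$ with $\int\varphi_i=0$. These form a subspace of codimension three. The $\omega_i$ are closed and self-dual, hence harmonic. So they span the harmonic self-dual forms, and the Green operator $\mathcal G$ on $\Lambda^+$ is uniformly bounded on $L^2$.

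For a self-dual form $\varphi$ with harmonic part $\varphi_0$, put $T\varphi=\varphi_0+2dd^*\mathcal G\varphi$. Then $T\varphi$ is closed, its self-dual part is $\varphi$, and its class lies in the span of the $[\omega_i]$. By Lemma \ref{lem:geom} and the Schauder estimates, $T$ has norm at most $\eps^{-A}$ on $C^{2,1/2}$, for some $A$.

Given a $3\times3$ matrix of functions $S$, set
\[\alpha_i=T\Bigl(\sum_jS_{ij}\omega_j\Bigr),\qquad R(S)_{ij}=\frac{\alpha_i^-\wedge\alpha_j^-}{2\,\mathrm{vol}},\]
where $\alpha_i^-$ is the anti-self-dual part. The triple $\omega'=\omega+\alpha$ satisfies
\[\omega_i'\wedge\omega_j'=2\bigl[(I+S)Q(I+S)^{\mathsf T}+R(S)\bigr]_{ij}\mathrm{vol}.\]
It is therefore hyper-K\"ahler if
\[S=(I-R(S))^{1/2}Q^{-1/2}-I .\]
The right side is negligible at $S=0$, and $R$ is quadratic with norm bounded by a power of $1/\eps$. So the right side is a contraction on a ball of negligible radius in $C^{2,1/2}$. Its fixed point is smooth by elliptic regularity. A closed hyper-K\"ahler four-manifold of nonzero Euler characteristic is a K3 manifold.
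\end{proof}

\begin{prop}[Periods]\label{prop:periods}
There are an integral class $h\in H^2(M)$ of square $4$, and $e,f,b,q$ as in Lemma \ref{lem:transfer}, with the following property. For each $(\eps,t,\theta)\in\mathcal P$ there is a metric $g$ on $M$, negligibly close to $g_\omega$ in $C^2$, such that $g/\eps$ is the Ricci-flat metric in the ample class $h$ on the K3 surface with period $P(b(\theta)+iq(t)/\eps)$.
\end{prop}

\begin{proof}
Let $Y$ be the part of $M$ over $B\setminus\bigcup D_j$. It is also part of $X_t$, and $\omega=\omega^{\rm sf}$ there. By the exact sequence of the pair $(M,Y)$, the classes of cycles in $Y$ are exactly the classes orthogonal to $f$ and $\delta_M$. The same holds in $X_t$, with $\delta$ in place of $\delta_M$. Since $\delta_M^2\ne0$, cycles in $Y$ together with $\delta_M$ span $f^\perp$ over $\QQ$. So a class on $M$ is determined modulo $f$ by its values on these cycles.

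The base of $Y$ is homotopy equivalent to a graph. Hence $\pi^*\omega_B$ is exact on $Y$. For the same reason, the part of $H^2(Y;\RR)$ invariant under the fiberwise involution $-1$ is one-dimensional and is detected by a fiber. It contains both $[\kappa]$ and the dual class of $\sigma$, so these are equal. For a cycle $Z$ in $Y$ we get
\begin{equation}\label{eq:Zper}
\int_Z\omega_+=\eps\,p(t)\cdot Z,\qquad\int_Z\omega_3=\eps^2\,\sigma\cdot Z,
\end{equation}
where the products are taken in $X_t$.

The class $h$ of (A1) is orthogonal to $f$ and $\delta$, so it is represented by an integral cycle in $Y$. We also write $h$ for the class of this cycle in $M$. It has square $4$ and is orthogonal to $f$ and $\delta_M$. Choose a rational isotropic $e\in h^\perp$ with $e\cdot f=1$. In $X_t$ we have $\Real p(t)=h$ and $h\cdot\Imag p(t)=h\cdot\sigma=0$. So \eqref{eq:deltaper} and \eqref{eq:Zper} give
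\[\eps^{-1}[\omega_1]=h+a_1f,\qquad\eps^{-1}[\omega_2]=q(t)+a_2f,\qquad\eps^{-1}[\omega_3]=\eps\bigl(e+b(\theta)\bigr)+a_3f .\]
Here $q(t)\in N$ depends only on $t$ and is analytic across $t=0$, while $b(\theta)\in N$ is an affine function of $\theta$ alone.

The Gram matrix of these three classes is a multiple of the identity up to a negligible error. Letting $\eps\to0$ with $t$ fixed gives $q(t)^2=4$. The other entries show that, up to negligible errors,
\begin{equation}\label{eq:a}
a_1=0,\qquad a_2=-q\cdot b,\qquad a_3=\frac2\eps-\frac\eps2b^2 .
\end{equation}
The class $f$ is represented by the pullback of a fixed $2$-form supported in $B\setminus\bigcup D_j$. Adding negligible multiples of this form to the $\omega_i$, we make \eqref{eq:a} exact. Then
\[[\omega_1]=\eps h,\qquad[\omega_3+i\omega_2]=\eps^2P\bigl(b(\theta)+iq(t)/\eps\bigr).\]

Now apply Lemma \ref{lem:pert}. The classes $[\omega_i]$ and $[\omega_i']$ are two bases of the same space. Each is orthogonal with vectors of equal length, and they are negligibly close. After a negligible constant rotation and rescaling of $\omega'$ they agree. Let $g$ be the metric of $\omega'$. It is K\"ahler, with K\"ahler form $\omega_1'$, for a complex structure whose holomorphic $2$-form is $\omega_3'-i\omega_2'$. Replacing $q$ by $-q$ finishes the proof.
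\end{proof}

\section{Geometry of the colliding centers}\label{sec:model}

Fix $\rho\ge1$ and $\theta\in[0,\frac12]$. In this section we set
\[t=\rho\eps\]
and let $\eps\to0$; constants may now depend on $\rho$. In the coordinates $\bx/\eps$ the two centers are fixed, and they differ by $(i\rho,\theta)$.

Let $g$ be the metric of Proposition \ref{prop:periods}. All norms and inner products use the measure $dm=\eps^{-2}\mathrm{vol}_g$. For the model metric on $M_j$, this measure pushes forward to $V\,d\bx$, where
\[d\bx=\eps^{-1}dw_1\,dw_2\,ds .\]
Since $V'$ has mean zero, $\pi_*dm$ equals $\omega_B$ up to a negligible relative error.

Write $\mu_l(t)$ for the eigenvalues of the base of $X_t$, and $u_t$ for the $k$-th eigenfunction. By \eqref{eq:tau}, the densities of the bases converge in $L^4$ as $t\to0$. So by (A3) and Lemma \ref{lem:cont}, $\mu_l(t)\to\mu_l(0)$, and the functions $u_t$ are uniformly Lipschitz and converge uniformly to $u_0$.

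\begin{lem}[Leading order]\label{lem:conv}
For every $l$ we have $\lambda_l(g)\to\mu_l(0)$.
\end{lem}

\begin{proof}
Pulling a function back from $B$ preserves its Dirichlet energy and its $L^2$ norm, up to negligible relative errors. So $\limsup\lambda_l(g)\le\mu_l(0)$.

For the converse, let $\phi_0,\dots,\phi_l$ be the first orthonormal eigenfunctions of $g$. They are uniformly bounded, by the heat kernel upper bound for manifolds with nonnegative Ricci curvature and bounded diameter \cite{Li}. So their $L^2$ mass over small discs about the $c_j$ is uniformly small.

Over a compact subset of $B\setminus\{c_j\}$, the metric is locally negligibly close to a semi-flat metric. There, the Poincar\'e inequality on the fibers shows that $\phi_i$ differs from its fiber average by $O(\eps)$ in $L^2$. Averaging over the fibers increases the Dirichlet energy by at most a factor $1+o(1)$.

A subsequence of the averages therefore converges to orthonormal functions in $L^2(\omega_B)$. On their span the Rayleigh quotient is at most $\liminf\lambda_l(g)$. The limits are bounded and have finite energy off a finite set, so they lie in $H^1(S^2)$. The min-max principle gives $\mu_l(0)\le\liminf\lambda_l(g)$.
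\end{proof}

On $\CC\times\RR/\ZZ$ define the convolutions
\[\Psi=G'*G',\qquad W=G'*G'*G' .\]
Then $-\Delta\Psi=G'$. The function $\Psi$ is bounded, lies in $H^2$, has mean zero and decays exponentially. The kernel of $(-\Delta_{\RR^2}+a^2)^{-3}$ is $|w|^2K_2(a|w|)/(16\pi a^2)$. Taking $a=2\pi|n|$ and summing over $n\ne0$, we find that the value of $W$ at $|w|=\rho$, $s=\theta$ is
\begin{equation}\label{eq:W}
W(\rho,\theta)=\frac{\rho^2}{32\pi^3}\sum_{n\ge1}\frac{K_2(2\pi n\rho)}{n^2}\cos(2\pi n\theta).
\end{equation}

\begin{prop}[First correction to the eigenvalue]\label{prop:eig}
There is a constant $C_1$, independent of $\rho$ and $\theta$, such that
\[\lambda_k(g)=\mu_k(\rho\eps)-\eps^4\Bigl(C_1+2\mu_k(0)^2u_0(c_0)^2\,W(\rho,\theta)\Bigr)+o(\eps^4).\]
\end{prop}

\begin{proof}
Abbreviate $\mu=\mu_k(t)$ and $u=u_t$, and let $u^{(j)}$ be the value of $u$ at the center of $D_j$. On $M_j$ put
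\[\psi=\eps^2\sum_a\Psi\Bigl(\frac{\bx-\bx_a}\eps\Bigr),\qquad\text{so that}\quad-\Delta\psi=V'.\]
Our approximate eigenfunction $U$ is $u+\mu u^{(j)}\chi\psi$ over $D_j$, and $u$ elsewhere. It is bounded in $H^1$, and $\|U\|_{L^2}\to1$. Consider the functional
\[\ell(\phi)=\int_M\bigl(\langle dU,d\phi\rangle-\mu U\phi\bigr)\,dm\qquad\text{on }H^1(M).\]

\emph{The size of $\ell$.} For the semi-flat metric, the pullback of $u$ is an exact eigenfunction. Over the annuli, the metric is negligibly close to both models and $\psi$ is negligible. For the model metric on $M_j$, over $|w|\le r$, the equation $-\Delta u=\mu\Imag\tau\,u$ gives
\[R:=-V^{-1}\Delta U-\mu U=-\mu\frac{V'}V\bigl(u-u^{(j)}\bigr)-\mu^2u^{(j)}\psi .\]
Extend $R$ by zero. Using a partition of unity on $B$, we get $\ell(\phi)=\int R\phi\,dm$, up to a negligible multiple of $\|\phi\|_{H^1}$. Since $|u-u^{(j)}|\le C|w|$,
\[\int R^2dm\le C\sum_j\int\Bigl(\frac{V'^2|w|^2}V+V\psi^2\Bigr)d\bx .\]
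Substitute $\bx=\eps\mathbf y$, so that $d\bx=\eps^2d^3\mathbf y$. The first term becomes $\eps^4$ times the integral of a fixed integrable function of $\mathbf y$ divided by $V$. We have $V\ge1$, and $V\to\infty$ for each fixed $\mathbf y$ by \eqref{eq:Vbounds}. So this term is $o(\eps^4)$ by dominated convergence. The second term is $O(\eps^6\log(1/\eps))$. Hence the dual norm of $\ell$ satisfies
\begin{equation}\label{eq:res}
\|\ell\|^2=o(\eps^4).
\end{equation}

\emph{The value $\ell(U)$.} Up to a negligible error, the contribution of $M_j$ to $\ell(U)$ is
\[-\int\Bigl(\mu V'\bigl(u-u^{(j)}\bigr)+\mu^2u^{(j)}V\psi\Bigr)\bigl(u+\mu u^{(j)}\psi\bigr)\,d\bx .\]
There are four terms.
\begin{itemize}
\item The integral of $V'(u-u^{(j)})u$ is zero, because $V'$ has mean zero.
\item The integral of $V'(u-u^{(j)})\psi$ is $O(\eps^5)$.
\item The integral of $V\psi^2$ is $O(\eps^6\log(1/\eps))$.
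\item Because $\psi$ has mean zero,
\[\int V\psi u\,d\bx=\int V'\psi u\,d\bx=\eps^4u^{(j)}\sum_{a,a'}W\Bigl(\frac{\bx_a-\bx_{a'}}\eps\Bigr)+O(\eps^5).\]
\end{itemize}
The terms with $a=a'$ do not involve $\rho$ or $\theta$. Terms with $a\ne a'$ occur only for $j=0$. Since $\mu\to\mu_k(0)$ and $u^{(j)}\to u_0(c_j)$,
\begin{equation}\label{eq:lU}
\ell(U)=-\eps^4\Bigl(C_1+2\mu_k(0)^2u_0(c_0)^2W(\rho,\theta)\Bigr)+o(\eps^4).
\end{equation}

\emph{Conclusion.} We finish as in the Kato--Temple inequality \cite{Kato}. Expand $U=\sum U_l\phi_l$ in orthonormal eigenfunctions of $g$, with eigenvalues $\lambda_l$. Then
\[\ell(\phi_l)=(\lambda_l-\mu)U_l,\qquad\sum_l\frac{\ell(\phi_l)^2}{1+\lambda_l}=\|\ell\|^2 .\]
By (A3) and Lemma \ref{lem:conv}, $|\lambda_l-\mu|\ge c(1+\lambda_l)$ for all $l\ne k$. It follows that $\sum_{l\ne k}U_l^2=O(\|\ell\|^2)$, so $U_k^2\to1$. It also follows that
\[\ell(U)=(\lambda_k-\mu)U_k^2+\sum_{l\ne k}\frac{\ell(\phi_l)^2}{\lambda_l-\mu}=(\lambda_k-\mu)U_k^2+O(\|\ell\|^2).\]
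Now use \eqref{eq:res} and \eqref{eq:lU}.
\end{proof}

\begin{prop}[Maximal curvature]\label{prop:curv}
There are constants $C_2>0$ and $C_3$, independent of $\rho$ and $\theta$, such that
\[\eps^2\max_M|\Rm(g)|=C_2\Bigl(\frac1\pi\log\frac1\eps+C_3+G(\rho,\theta)\Bigr)+o(1).\]
\end{prop}

\begin{proof}
It suffices to consider the model metrics. The semi-flat curvature is bounded outside the discs $|w|<r$. On $M_j$ we use the coordinates $\mathbf y=\bx/\eps$ and the metric $\eps^{-2}g$. Translate a center to the origin, and write
\[V=\frac1{4\pi|\mathbf y|}+L+O(|\mathbf y|),\]
where the remainder is harmonic with bounded derivatives. By \eqref{eq:V2}, at each of the two centers of $M_0$,
\[L=\frac1\pi\log\frac1\eps+C_3+G(\rho,\theta)+o(1).\]
At every other center $L=\frac1{2\pi}\log\frac1\eps+O(1)$.

In the coordinate $\mathbf z=L\mathbf y$, the metric $L\eps^{-2}g$ is the Gibbons--Hawking metric with potential $1+1/(4\pi|\mathbf z|)+O(|\mathbf z|L^{-2})$. On each fixed region $|\mathbf z|\le R_0$, it is therefore within $O(L^{-2})$ of a fixed Taub--NUT metric in $C^2$. Let $C_2$ be the maximum of $|\Rm|$ for that metric. For large $R_0$, the maximum of $\eps^2|\Rm(g)|$ on this region is $C_2L+O(L^{-1})$.

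Elsewhere we use the bound $|\Rm|\le C(V^{-2}|\nabla^2V|+V^{-3}|\nabla V|^2)$, valid for any Gibbons--Hawking metric. With \eqref{eq:Vbounds} it gives
\[\eps^2|\Rm(g)|\le CR_0^{-3}\log(1/\eps)+C .\]
So for large fixed $R_0$ and small $\eps$, the maximum is attained in one of the regions about the two centers of $M_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:periods}, the metric in the class $h$ is $g/\eps$. So in the notation of Lemma \ref{lem:transfer},
\[\lambda_k(\eps,t,\theta)=\eps\,\lambda_k(g),\qquad\mathcal K(\eps,t,\theta)=\eps\max_M|\Rm(g)| .\]

(a) Suppose that $\lambda_k$ is definable on $\mathcal U$. By Lemma \ref{lem:transfer}, it is definable on $\mathcal P$. The term $\mu_k(\rho\eps)$ in Proposition \ref{prop:eig} does not depend on $\theta$. So by \eqref{eq:W}, for every $\rho\ge1$,
\[\lim_{\eps\to0}\frac{\lambda_k(\eps,\rho\eps,\frac12)-\lambda_k(\eps,\rho\eps,0)}{\eps^5}=\frac{\mu_k(0)^2u_0(c_0)^2}{8\pi^3}\,\rho^2B_2(2\pi\rho).\]
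The left side is a definable function of $\rho$. The constant on the right is nonzero by (A3). This contradicts Corollary \ref{cor:bessel}.

(b) Suppose that $\mathcal K$ is definable on $\mathcal U$. In the same way, Proposition \ref{prop:curv} and \eqref{eq:G} give
\[\lim_{\eps\to0}\eps\Bigl(\mathcal K(\eps,\rho\eps,0)-\mathcal K(\eps,\rho\eps,\tfrac12)\Bigr)=\frac{2C_2}\pi B_0(2\pi\rho),\]
which again contradicts Corollary \ref{cor:bessel}. Finally, the curvature is computed from the metric by differentiation and algebraic operations in finitely many semialgebraic charts. If the metric were definable, then $|\Rm|$ would be definable, and so would its maximum $\mathcal K$.
\end{proof}

\begin{rem}[Larger structures]
The proof applies to any expansion of $\Rae$. If such a structure defines one of the eigenvalues $\lambda_k$, $k\ge1$, on $\mathcal U$, then it defines $B_2$ on $[2\pi,\infty)$. If it defines the metric, then it defines $B_0$ there.
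\end{rem}

\end{document}
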